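# Barter in Networks without Gross Substitutes: Convergence, Stability, and Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study networks whose nodes barter services with their neighbors. Each node has general preferences over the service it receives and the service it supplies, so its demand may saturate and its supply may fall when its terms improve. Such markets violate gross substitutability and can have several isolated equilibria. We prove that a local policy, which uses only the counts of past exchanges on each link, nevertheless converges almost surely to the set of competitive equilibria. The result holds on every graph with symmetric link values, for perfect and imperfect substitutes, under a mild regularity condition. Without that condition it holds outside a set of times of logarithmic density zero. The proof rests on a nonconvex potential of the bilateral exchange rates. We also show that no coalition can block these equilibria. Finally, with saturating demand, computing an equilibrium is polynomial for equal link values, CLS-complete for symmetric values, and PPAD-hard for asymmetric values.

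## 1. Introduction

**Motivation.** In bandwidth, content and energy sharing communities, users pay for service with service. Georgiadis, Iosifidis and Tassiulas [15] analyzed such a market on a graph. They showed that its competitive equilibrium is max-min fair and cannot be blocked by a coalition. Their nodes always want more service and give away their whole endowment. They closed by asking what happens when demand is limited, and whether asynchronous reciprocation can be proved to converge.

Together, these questions lead to a classical difficulty of equilibrium theory. A node whose need is met responds to better terms by supplying less. This violates gross substitutability, the standard condition for convergence of market dynamics [4]. Without that condition, price adjustment can cycle forever [20]. We address three issues.

*Convergence under General Demand.* Suppose each node knows only its own preferences and its history with each neighbor. Does the network find an equilibrium, even when there are many?

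*Robustness of the Outcome.* If it does, can a group of nodes gain by leaving and trading among themselves?

*Computation of Equilibria.* The polynomial algorithm of [15] relies on unlimited demand. Does saturation make the problem harder?

**Methodology and Contributions.** We allow a general utility at each node and any common elasticity of substitution above one, including perfect substitution. The structural assumption is that the two ends of a link value it equally, up to a choice of units. We find the following.

(**i**) Reciprocation converges almost surely to the equilibrium set (Theorem 1). This is our main result. It requires neither monotone supply nor a unique equilibrium, and the nodes exchange no prices or messages.

(**ii**) Every equilibrium is Walrasian and strongly stable (Theorem 2). Under saturation it need not be fair.

(**iii**) With saturating demand, equilibrium computation is polynomial, CLS-complete or PPAD-hard according as link values are equal, symmetric or arbitrary (Theorem 3).

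Sec. 2 presents the model and Sec. 3 proves convergence. Sec. 4 treats coalitions, Sec. 5 computation, and Sec. 6 examples. Related works and conclusions follow in Secs. 7 and 8. The Appendix contains the remaining proofs.

## 2. Model and Problem Statement

Let $G=(\mathcal N,\mathcal E)$ be a connected undirected graph with $n\ge2$ nodes, and let $\mathcal N_i$ be the set of neighbors of $i$. An *allocation* $\mathbf d$ specifies the rate $d_{ij}\ge0$ at which $i$ serves $j\in\mathcal N_i$. The *supply* $s_i=\sum_jd_{ij}$ is at most the capacity $D_i>0$.

A unit from $j$ has value $w_{ij}>0$ to $i$. The service received by $i$ is
$$r_i=\Big(\sum_{j\in\mathcal N_i}(w_{ij}d_{ji})^{\eta/(1+\eta)}\Big)^{(1+\eta)/\eta},\qquad 0<\eta\le\infty .$$
The elasticity of substitution is $1+\eta$. For $\eta=\infty$ we have $r_i=\sum_jw_{ij}d_{ji}$.

Except in Theorem 3(iii), we assume $w_{ij}=w_{ji}$. By rescaling each $r_i$, this covers all values satisfying $k_iw_{ij}=k_jw_{ji}$ for some positive $k_i$. Examples are arbitrary values on a tree and the common values $w_{ij}=v_j$ of [22].

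Node $i$ has a utility $U_i(r_i,s_i)$. If it obtains $\rho$ units of service per unit supplied, its optimal supplies form the set
$$S_i(\rho)=\operatorname*{argmax}_{0\le s\le D_i}U_i(\rho s,s).$$

**Assumption 1.** Each $U_i$ is continuous, quasi-concave, nondecreasing in $r$ and strictly decreasing in $s$, with $U_i(r,0)>U_i(0,0)$ for some $r$. The set $S_i(\rho)$ is a single point for almost every $\rho$.

The last requirement is automatic for strictly quasi-concave utilities. The assumption also holds for the *saturating utilities*
$$U_i(r,s)=\min\{r,c_i\}-\theta_is,\qquad c_i,\theta_i>0. \tag{1}$$
The market of [15] corresponds to $\eta=\infty$, $w\equiv1$, $c_i=\infty$ and negligible $\theta_i$.

### 2.1 Competitive Framework

*Terms of trade* are positive numbers $\mathbf q=(q_{ij})$ with $q_{ij}q_{ji}=1$. Node $i$ expects $q_{ij}$ units from $j$ for each unit it gives to $j$. Put
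$$\rho_{ij}=w_{ij}q_{ij},\qquad \rho_i=\Big(\sum_j\rho_{ij}^{\eta}\Big)^{1/\eta},\qquad \pi_{ij}=(\rho_{ij}/\rho_i)^\eta .$$
For $\eta=\infty$, let $\rho_i=\max_j\rho_{ij}$, and let $\boldsymbol\pi_i$ be any probability vector on the maximizers.

By Hölder's inequality, $\rho_i$ is the most service obtainable per unit of supply, and exactly the shares $\boldsymbol\pi_i$ attain it. Since supply is costly, the optimal plans of node $i$ are
$$Y_i(\mathbf q)=\{s\,\boldsymbol\pi_i:\ s\in S_i(\rho_i)\}.$$

**Definition 1. Exchange Equilibrium.** A pair $(\mathbf d,\mathbf q)$ is an exchange equilibrium if $(d_{ij})_j\in Y_i(\mathbf q)$ for every node $i$, and $d_{ji}=q_{ij}d_{ij}$ on every link. We denote the set of equilibria by $\mathbb E$.

This is the bilateral equilibrium concept of [3]. For imperfect substitutes we assume that there are gains from trade.

**Assumption 2.** If $\eta<\infty$, no equilibrium has $\mathbf d=\mathbf 0$.

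### 2.2 Coalitional Framework

**Definition 2. Strong Stability.** An allocation is strongly stable if no set of nodes has an allocation among its own members that leaves all of them at least as well off and one of them better off.

### 2.3 Dynamic Framework

As in [15], the nodes generate indivisible service tokens according to independent Poisson processes of rates $D_i$. Let $N_{ij}(t)$ be one plus the number of tokens that $i$ has given to $j$ by time $t$. The empirical rates and terms are
$$d_{ij}(t)=N_{ij}(t)/t,\qquad q_{ij}(t)=N_{ji}(t)/N_{ij}(t).$$

**Definition 3. Reciprocity Policy.** When node $i$ generates a token at time $t$, it uses a plan $\mathbf y_i(t)\in Y_i(\mathbf q(t-))$, with ties resolved by any predictable rule. It selects neighbor $j$ with probability $y_{ij}(t)/D_i$, and nobody with the remaining probability. The selected neighbor gets the token unless $\rho_{ij}(t-)<\varphi$.

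The *floor* $\varphi>0$ is a small credit limit. For $\eta=\infty$ and utilities (1), it never applies once $\varphi\le\min_i\theta_i$. Our main question is: *does $(\mathbf d(t),\mathbf q(t))$ approach $\mathbb E$, whatever the graph and the preferences?*

## 3. Convergence of Reciprocity

Call a utility *tame* if it is definable in the real field with exponentiation. This includes every function built from finitely many arithmetic operations, powers, exponentials, logarithms, maxima and minima.

**Theorem 1.** *Under Assumptions 1 and 2, $\mathbb E$ is nonempty, and there is $\varphi_0>0$ such that for every $\varphi\in(0,\varphi_0]$ the following hold almost surely.*

1. *If the utilities are tame, the distance from $(\mathbf d(t),\mathbf q(t))$ to $\mathbb E$ tends to zero, and the limit points form a connected set.*
2. *For all utilities and every $\varepsilon>0$, the set $B_\varepsilon$ of times at which this distance is at least $\varepsilon$ satisfies*
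$$\lim_{T\to\infty}\frac1{\log T}\int_1^T\mathbf 1\{t\in B_\varepsilon\}\,\frac{dt}t=0 .$$

### 3.1 Analysis and Discussion

<u>Scope.</u> No condition is placed on the slopes of the supply curves. For two nodes, the model contains every two-good economy satisfying our assumptions in which each trader owns one good. Convergence is expected there, because there is only one exchange rate. The theorem shows that symmetric links prevent persistent cycling with any number of goods. By connectedness, in part 1 every continuous function of the state that takes finitely many values on $\mathbb E$ converges.

<u>The Potential.</u> Let $\gamma=2\eta/(2\eta+1)$, with $\gamma=1$ for $\eta=\infty$. Ignoring the floor, the potential is
$$\Phi(\mathbf q)=\sum_i\int_0^{\rho_i}\big(\sqrt\rho\;S_i(\rho)\big)^\gamma\,\frac{d\rho}{2\rho}.$$
It is generally nonconvex. The exponent $\gamma$ is chosen so that the derivative of $\Phi$ with respect to the terms on a link has the sign of the planned imbalance on that link. Reciprocation moves those terms in the opposite direction.

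<u>Rarely Used Links.</u> A token changes the terms on a link by about the reciprocal of its count. For $\eta=\infty$, some counts grow linearly and others do not, so the links move on different time scales. Lemma 4 shows that the rarely used links cannot disturb the potential.

### 3.2 Proof of Theorem 1

We first record the properties of the supply sets.

**Lemma 1.** *The correspondence $S_i$ has a closed graph, and its values are nonempty intervals. There is $\theta_i\in[0,\infty)$ such that $S_i(\rho)=\{0\}$ for $\rho<\theta_i$ and $0\notin S_i(\rho)$ for $\rho>\theta_i$. Moreover, $\max S_i(\rho)\to0$ as $\rho\to0$, and $\rho\min S_i(\rho)$ is bounded away from zero for large $\rho$.*

*Proof.* The first statement follows from the maximum theorem and quasi-concavity. Since $S_i(0)=\{0\}$, it also gives the limit at zero.

Let $\theta_i=\inf\{\rho:0\notin S_i(\rho)\}$. This is finite because $U_i(r,r/\rho)>U_i(0,0)$ for some $r$ and all large $\rho$. Suppose $0<s\in S_i(\rho)$ and $\rho'>\rho$. At $\rho'$, the smaller supply $\rho s/\rho'$ buys the same service, so $0\notin S_i(\rho')$. Both properties of $\theta_i$ follow.

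Finally, fix $\rho^0>\max\{1,\theta_i\}$. For $\rho\ge\rho^0$ the optimal utility is at least that at $\rho^0$, which exceeds $U_i(0,0)$. Hence optimal pairs $(\rho s,s)$ avoid a fixed neighborhood of the origin, and $\rho s\ge s$. ∎

We absorb part of the floor into the supply sets. Define
$$\bar S_i(\rho)=\begin{cases}\{0\},&\rho<\varphi,\\ [0,\max S_i(\varphi)],&\rho=\varphi,\\ S_i(\rho),&\rho>\varphi.\end{cases}$$
Define $\bar Y_i$ from $\bar S_i$ as before. Lemma 1 holds for $\bar S_i$ with threshold $\bar\theta_i=\max\{\theta_i,\varphi\}$, and $\bar Y_i$ has a closed graph and convex values.

If $\rho_i<\varphi$, node $i$ withholds all tokens anyway. We may therefore assume $\mathbf y_i(t)\in\bar Y_i(\mathbf q(t-))$. For $\eta=\infty$, no selected token is then withheld.

Call $(\mathbf y,\mathbf q)$ a *rest point* if $\mathbf y_i\in\bar Y_i(\mathbf q)$ for all $i$, and $y_{ji}\ge q_{ij}y_{ij}$ whenever $\rho_{ij}>\varphi$. For $\varphi=0$, the rest points are exactly the equilibria.

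**Lemma 2.** *There is $\varphi_0>0$ such that, for $0\le\varphi\le\varphi_0$, every rest point has all $\rho_{ij}>\varphi_0$. Consequently the rest points are exactly the equilibria.*

*Proof.* Let $\varphi<w_{\min}$, and suppose that $M=\max\rho_{ij}$ is large. Take a node $i$ attaining this maximum and a neighbor $j$ with the largest share. Then $\rho_{ij}=M$, $\pi_{ij}\ge1/n$ and $M\le\rho_i\le n^{1/\eta}M$. Writing $s_i=\sum_ky_{ik}$, Lemma 1 gives
$$y_{ji}\ge q_{ij}y_{ij}\ge \frac{\rho_is_i}{n^{1+1/\eta}\,w_{ij}}\ge\kappa,$$
where $\kappa>0$ is independent of $M$ and $\varphi$. Thus $s_j\ge\kappa$ and $\pi_{ji}\ge\kappa/D_j$. The latter implies
$$\rho_j\le(D_j/\kappa)^{1/\eta}\,w_{ij}^2/M .$$
For large $M$ this contradicts $s_j\ge\kappa$, again by Lemma 1.

So $M\le M_0$ for a constant $M_0$ independent of $\varphi$, and all $\rho_{ij}\ge w_{\min}^2/M_0$. Choose $\varphi_0$ below this bound and below $w_{\min}$. The rest point inequalities then hold in both directions on every link, and $\bar Y_i(\mathbf q)=Y_i(\mathbf q)$. The case $\varphi=0$ gives the same bound for equilibria, so they are rest points. ∎

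We decrease $\varphi_0$ so that also $w_{\min}^2/\varphi_0>1+\max_i\{\theta_i,\varphi_0\}$, and we fix $\varphi\in(0,\varphi_0]$. Put
$$z_{ij}=\tfrac12\log\rho_{ij},\qquad u_i=\tfrac12\log\rho_i,$$
$$\Phi(\mathbf q)=\sum_i g_i(u_i),\qquad g_i(u)=\int_{-\infty}^u\big(e^v\max\bar S_i(e^{2v})\big)^\gamma dv .$$
The next identity is the central step.

**Lemma 3.** *Let $\mathbf q(\tau)$ be a locally Lipschitz path, let $\mathbf y_i(\tau)\in\bar Y_i(\mathbf q(\tau))$ almost everywhere, and put $f_{ij}=\sqrt{\rho_{ij}}\,y_{ij}$. Then, almost everywhere,*
$$\frac{d}{d\tau}\Phi(\mathbf q(\tau))=\sum_{\{i,j\}\in\mathcal E}\big(f_{ij}^\gamma-f_{ji}^\gamma\big)\dot z_{ij}. \tag{2}$$

*Proof.* A Lipschitz function has derivative zero almost everywhere on the preimage of a null set. So the values at which $\bar S_i$ is multivalued do not affect the chain rule, and
$$\frac d{d\tau}g_i(u_i)=(\sqrt{\rho_i}\,s_i)^\gamma\,\dot u_i\quad\text{almost everywhere}.$$

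Next, $\dot u_i=\sum_j\pi_{ij}\dot z_{ij}$ almost everywhere. For finite $\eta$ this is direct differentiation. For $\eta=\infty$, the nonnegative function $u_i-z_{ij}$ vanishes when $\pi_{ij}>0$, so its derivative vanishes there too.

Finally, $f_{ij}=\sqrt{\rho_i}\,s_i\,\pi_{ij}^{1/\gamma}$, that is, $f_{ij}^\gamma=(\sqrt{\rho_i}\,s_i)^\gamma\pi_{ij}$. The derivative of $\Phi$ is therefore $\sum_i\sum_jf_{ij}^\gamma\dot z_{ij}$. Since $\dot z_{ji}=-\dot z_{ij}$, this is (2). ∎

**Corollary 1.** *If the utilities are tame, $\Phi$ takes finitely many values on $\mathbb E$.*

*Proof.* The set $\mathbb E$ is definable in the real exponential field, which is o-minimal [21]. Hence $\mathbb E$ has finitely many connected components. Any two points of a component are joined within it by a continuous path that is $C^1$ outside finitely many points [11]. At an equilibrium, $d_{ji}=q_{ij}d_{ij}$ and $w_{ij}=w_{ji}$ give $f_{ij}=f_{ji}$. By (2), $\Phi$ is constant along each such path. ∎

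We now turn to the random process. The ratio $\rho_{ij}$ starts above $\varphi$ and decreases only when $i$ serves $j$. Therefore
$$\rho_{ij}(t)\ge\varphi\max\{1/2,\ 1-1/N_{ij}(t)\}. \tag{3}$$
Since $\rho_{ij}\rho_{ji}=w_{ij}^2$, the terms stay in a compact set. Each counter either stops or tends to infinity, so the jumps of $\mathbf q(t)$ tend to zero.

The strong law for counting process martingales with bounded intensity gives, almost surely,
$$N_{ij}(t)=\int_0^ty_{ij}(t')\,\mathbf 1\{\rho_{ij}(t')\ge\varphi\}\,dt'+o(t). \tag{4}$$
Fix a sample path satisfying (4). The rest of the proof is deterministic.

By the Arzelà–Ascoli theorem, every sequence $t_k\to\infty$ has a subsequence along which
$$\frac{\mathbf N(t_k\tau)}{t_k}\to\mathbf X(\tau),\qquad \frac1{t_k}\int_0^{t_k\tau}\mathbf y(t)\,dt\to\mathbf P(\tau)$$
locally uniformly. The limits are Lipschitz and nondecreasing, and vanish at $0$. We call them a *fluid limit*.

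A link is *active* at $\tau$ if $X_{ij}(\tau)>0$. By (3), this is equivalent to $X_{ji}(\tau)>0$. The set of active links grows with $\tau$, so it changes finitely often. On active links, $q_{ij}(t_k\tau)$ converges locally uniformly to $\hat q_{ij}=X_{ji}/X_{ij}$, and $\hat\rho_{ij}=w_{ij}\hat q_{ij}\ge\varphi$. In the subnetwork of active links, isolated nodes have plan zero and contribute zero to the potential.

**Lemma 4.** *Every fluid limit has the following properties.*

(a) *$\Phi(\mathbf q(t_k\tau))$ converges, locally uniformly in $\tau>0$, to a continuous function $V(\tau)$. This function is the potential of the active subnetwork at $\hat{\mathbf q}(\tau)$.*

(b) *For almost every $\tau$, the vector $\mathbf y=\dot{\mathbf P}(\tau)$ vanishes on inactive links. It satisfies $\mathbf y_i\in\bar Y_i$ both in the active subnetwork at $\hat{\mathbf q}(\tau)$, and in the full network at every limit point of $\mathbf q(t_k\tau)$. Also $\dot X_{ij}\le y_{ij}$, with equality unless $\hat\rho_{ij}=\varphi$.*

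*Proof. Case $\eta<\infty$.* We show that all links are active for $\tau>0$. By Assumption 2 and Lemma 2, no rest point has $\mathbf y=\mathbf 0$. By compactness, the total planned supply $\sum_is_i(t)$ is therefore bounded away from zero. The shares $\pi_{ij}$ are also bounded away from zero.

We claim that the intensity of $N_{ij}+N_{ji}$ is at least $\kappa s_i(t)$ for a constant $\kappa>0$. This is clear when $\rho_{ij}\ge\varphi$. Otherwise $\rho_j\ge\rho_{ji}>\bar\theta_j+1$, so $j$ serves $i$ at a rate bounded away from zero. Hence
$$X_{ij}+X_{ji}\ge\kappa\sum_{l}P_{il}\ge\kappa\sum_lX_{il}.$$
Some node has $\sum_lP_{il}(\tau)>0$, so all its links are active. The same inequality then applies to its neighbors. By connectivity, all links are active.

Part (a) follows. On a short interval around $\tau$, for large $k$, all plans of node $i$ lie near the compact convex set $\bar Y_i(\hat{\mathbf q}(\tau))$. So do their averages. Shrinking the interval and using (4) gives (b).

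*Case $\eta=\infty$.* Here $\mathbf X=\mathbf P$. Write $\beta_i=\max\{\bar\theta_i,\rho_i\}$. The potential depends only on $\boldsymbol\beta$, and
$$\mathbf y_i\in\bar Y_i\iff \sum_jy_{ij}\in\bar S_i(\beta_i)\ \text{ and }\ y_{ij}=0\text{ whenever }\rho_{ij}<\beta_i. \tag{5}$$
Let $\hat\beta_i(\tau)$ be the corresponding quantity in the active subnetwork. We prove that $\hat\beta_i$ is continuous and that $\beta_i(t_k\tau)\to\hat\beta_i(\tau)$ locally uniformly.

Fix $\tau>0$ and $\varepsilon>0$, and abbreviate $b_i=\hat\beta_i(\tau)$. Choose $\delta>0$ so that, for large $k$, on $I_k=[t_k(\tau-\delta),t_k(\tau+\delta)]$ the ratios of all links active at $\tau$ are within a factor $1+\varepsilon$ of their fluid values at $\tau$. Then
$$\beta_i(t)\ge b_i/(1+\varepsilon),\qquad t\in I_k. \tag{6}$$

Whenever $t\in I_k$ and $\beta_i(t)>(1+\varepsilon)b_i$, node $i$ serves only links inactive at $\tau$. It does so at a rate bounded away from zero, since $\rho_i>(1+\varepsilon)\bar\theta_i$. These links carry $o(t_k)$ tokens up to time $t_k\tau$. By (4), such times before $t_k\tau$ have measure $o(t_k)$.

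Consequently, for large $k$, there is a time $t_k^*\in I_k$ with $t^*_k\le t_k(\tau-\delta/2)$ at which $\beta_i\le(1+\varepsilon)b_i$ for all $i$. In particular, on every link,
$$w_{ij}^2=\rho_{ij}(t^*_k)\rho_{ji}(t^*_k)\le(1+\varepsilon)^2b_ib_j. \tag{7}$$

After $t_k^*$, the ratio $\rho_{ij}$ increases only when $j$ serves $i$. Just before such a token, $\rho_{ji}=\beta_j$. Within $I_k$, (6) and (7) then give $\rho_{ij}=w_{ij}^2/\beta_j\le(1+\varepsilon)^3b_i$. For large $k$, the token multiplies $\rho_{ij}$ by at most $1+\varepsilon$. Therefore
$$\beta_i(t)\le(1+\varepsilon)^4b_i,\qquad t_k^*\le t\le t_k(\tau+\delta).$$
Together with (6), this proves the continuity and convergence, and hence (a).

Averaging as in the first case gives $\sum_j\dot X_{ij}\in\bar S_i(\hat\beta_i)$. On an inactive link, $X_{ij}$ is at its minimum, so $\dot X_{ij}=0$. On an active link with $\hat\rho_{ij}<\hat\beta_i$, node $i$ gives no token near fluid time $\tau$ for large $k$, so again $\dot X_{ij}=0$. Now (5) gives (b). ∎

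**Lemma 5.** *In every fluid limit:*

(a) *$V$ is nonincreasing.*

(b) *If $V$ is constant on a nondegenerate interval, that constant is the potential of an equilibrium.*

(c) *If $V$ is constant on $(0,1]$ and $\mathbf q(t_k)\to\mathbf q$, then $(\mathbf X(1),\mathbf q)\in\mathbb E$.*

*Proof.* Apply Lemma 3 to the active subnetwork, between the times at which it changes. Put
$$m_{ij}=\sqrt{w_{ij}X_{ij}X_{ji}}=\sqrt{\hat\rho_{ij}}\,X_{ij}=\sqrt{\hat\rho_{ji}}\,X_{ji}.$$
If one ratio of a link equals its lower bound $\varphi$, then $\dot z_{ij}=0$ wherever this derivative exists. On every other active link,
$$\dot z_{ij}=\frac12\Big(\frac{y_{ji}}{X_{ji}}-\frac{y_{ij}}{X_{ij}}\Big)=-\frac{f_{ij}-f_{ji}}{2m_{ij}}.$$
Summing over these links, (2) becomes
$$\dot V=-\sum\frac{(f_{ij}^\gamma-f_{ji}^\gamma)(f_{ij}-f_{ji})}{2m_{ij}}\le0. \tag{8}$$
The function $V$ is continuous, and locally Lipschitz outside finitely many points. This proves (a).

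Suppose $V$ is constant on an interval. By (8), almost everywhere on it $\dot z_{ij}=0$ on all active links, that is, $\dot X_{ji}=\hat q_{ij}\dot X_{ij}$. Whenever $\hat\rho_{ij}>\varphi$, we obtain $y_{ji}\ge\dot X_{ji}=\hat q_{ij}y_{ij}$. So $\mathbf y$, together with any limit point of $\mathbf q(t_k\tau)$, is a rest point. Lemma 2 gives (b), and also $\dot{\mathbf X}=\mathbf y$.

In case (c), the terms of each link are constant while it is active in $(0,1]$, so they agree with $\mathbf q$. For $\eta=\infty$, the function $\hat{\boldsymbol\beta}$ is continuous and piecewise constant, hence equal throughout to its value at $\mathbf q$. By Lemma 4 and (5), in both cases $\dot{\mathbf X}_i(\tau)\in\bar Y_i(\mathbf q)$ for almost every $\tau\le1$. Convexity gives $\mathbf X_i(1)\in\bar Y_i(\mathbf q)$. Finally, $X_{ji}(1)=q_{ij}X_{ij}(1)$ by the definition of $\mathbf q(t)$, so Lemma 2 applies. ∎

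We can now complete the <u>proof of Theorem 1</u>. Write $\Phi_t=\Phi(\mathbf q(t))$. This function is bounded and its jumps tend to zero.

*Part 1.* Suppose $\liminf\Phi_t<\limsup\Phi_t$. By Corollary 1, we can choose $v<v'$ strictly between these limits so that $v$ is not the potential of an equilibrium. There are times $t_k<t_k'$, tending to infinity, such that
$$\Phi_{t_k}\to v,\qquad \Phi_t\ge v\ \text{ on }[t_k,t'_k],\qquad \Phi_{t'_k}\ge v'.$$
In a fluid limit along $t_k$ we have $V(1)=v$, and so $V\le v$ on $[1,\infty)$. Locally uniform convergence forces $t'_k/t_k\to\infty$. Thus $V=v$ on $[1,\infty)$, contradicting Lemma 5(b).

Hence $\Phi_t$ converges, and $V$ is constant in every fluid limit. By Lemma 5(c), every limit point of $(\mathbf d(t),\mathbf q(t))$ lies in $\mathbb E$. This path is bounded for $t\ge1$ and has vanishing jumps, so its limit set is connected.

*Part 2.* Lemmas 4(a) and 5(a) imply that, for each $M>1$,
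$$\lim_{t\to\infty}\ \sup_{t/M\le t'\le t''\le t}(\Phi_{t''}-\Phi_{t'})=0. \tag{9}$$
We claim that, for some $M$, every sufficiently large $t\in B_\varepsilon$ satisfies $\Phi_{t/M}-\Phi_t\ge1/M$.

Otherwise, choose $t_k\in B_\varepsilon$ tending to infinity with $\Phi_{t_k/k}-\Phi_{t_k}<1/k$. Take $t_k$ so large that the supremum in (9), for $M=k$, is below $1/k$. A fluid limit along $t_k$ then has $V$ constant on $(0,1]$. By Lemma 5(c), this contradicts $t_k\in B_\varepsilon$.

The claim and (9) give
$$\Phi_{t/M}-\Phi_t\ge M^{-1}\mathbf 1\{t\in B_\varepsilon\}-o(1).$$
The integral of the left side against $dt/t$ telescopes and stays bounded. Dividing by $\log T$ proves part 2. If $\mathbb E$ were empty, the same argument would apply with $B_\varepsilon=(0,\infty)$, which is impossible. ∎

## 4. Game-theoretic Analysis

Definition 1 allows separate terms on each link. One might therefore expect gains from trading around a cycle. Symmetry excludes them.

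**Theorem 2.** *Under Assumptions 1 and 2, every exchange equilibrium is supported by one price per node as a Walrasian equilibrium, and is strongly stable.*

*Proof.* We find prices $p_i>0$ such that $q_{ij}=p_i/p_j$ on every used link, and such that spending $p_i$ buys node $i$ at most $\rho_i$ units of service.

For $\eta=\infty$, take $p_i=\sqrt{\rho_i}$. We have $\rho_i\rho_j\ge w_{ij}^2$, with equality on used links, and both properties follow.

For $\eta<\infty$, some node supplies. It serves all its neighbors, who reciprocate, so all supplies are positive. Put $A_i=s_i\rho_i^{-\eta}$. The condition $d_{ji}=q_{ij}d_{ij}$ reads $q_{ij}^{2\eta+1}=A_j/A_i$, so $p_i=A_i^{-1/(2\eta+1)}$ works.

Thus each node's bundle is affordable and optimal at prices $\mathbf p$. Let $\mathbf d'$ be an allocation within a coalition, and put $e_i=\sum_jp_jd'_{ji}/p_i$. If $e_i\le s_i'$, then
$$U_i(r'_i,s'_i)\le U_i(\rho_ie_i,e_i)\le U_i(r_i,s_i),$$
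and the first inequality is strict when $e_i<s_i'$. A blocking coalition therefore has $e_i\ge s'_i$ for all its members, strictly for one. This contradicts $\sum_ip_ie_i=\sum_ip_is'_i$. ∎

**Analysis and Discussion.** The nodes compare only bilateral accounts. Yet the allocations they approach cannot be improved by any multilateral arrangement.

## 5. Equilibrium Algorithms

In this section $\eta=\infty$, the utilities are (1), and all data are rational.

**Theorem 3.** *Computing an exact exchange equilibrium is*

(i) *possible in polynomial time if $w\equiv1$ and all $\theta_i<1$;*

(ii) *complete for $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$ if $w_{ij}=w_{ji}$;*

(iii) *PPAD-hard for general positive $w_{ij}$.*

We prove (i) here and the other parts in the Appendix. For any positive values, $\mathbf d$ is an equilibrium allocation if and only if there are numbers $\beta_i\ge\theta_i$ such that
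$$\begin{gathered}\beta_i\beta_j\ge w_{ij}w_{ji},\qquad w_{ij}d_{ji}=\beta_id_{ij},\\ s_i\le\min\{D_i,c_i/\beta_i\},\quad\text{with equality if }\beta_i>\theta_i.\end{gathered} \tag{10}$$
Given an equilibrium, take $\beta_i=\max\{\theta_i,\rho_i\}$. Conversely, take $q_{ij}=\beta_i/w_{ij}$ for $i<j$.

*Proof of (i).* Put $e_i=\min\{D_i,c_i\}$. By [15, Theorem 5 and Sec. 5], we can compute ratios $\rho^*_i$ for which some $\mathbf d^*\ge0$ satisfies
$$\sum_jd^*_{ij}=e_i,\qquad d^*_{ji}=\rho^*_id^*_{ij},\qquad \rho^*_i\rho^*_j\ge1\ \text{ on every link}.$$
We find $\mathbf d^*$ by linear programming. The nodes with $\rho_i^*=1$ trade among themselves. Keep their allocation, set their $\beta_i=1$, and remove them.

Let $\mathcal A$ and $\mathcal B$ consist of the nodes with $\rho^*_i<1$ and $\rho^*_i>1$, respectively. At *level* $l\ge1$, node $i\in\mathcal A$ offers $\min\{D_i,c_il\}$ and node $j\in\mathcal B$ requests $\min\{D_jl,c_j\}$. We maintain two properties: every neighbor in $G$ of a node of $\mathcal A$ lies in $\mathcal B$, and some flow meets all requests from the offers. Both hold at $l=1$. Call a nonempty $\mathcal T\subseteq\mathcal B$ *tight* if its total request equals the total offer of its neighbors in $\mathcal A$.

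**Algorithm 1.** While nodes remain:

1. Raise $l$ for as long as the requests can be met and $l\le\min_{i\in\mathcal A}1/\theta_i$.
2. If no set is tight, then $l=1/\theta_i$ for some $i\in\mathcal A$. Lower the offer of $i$ as far as feasibility allows. If it reaches zero, remove $i$ with $\beta_i=\theta_i$ and start the next iteration. Otherwise there is a tight set adjacent to $i$, and we use it in Step 3.
3. Take a tight set $\mathcal T$. Set $\beta_j=l$ on $\mathcal T$ and $\beta_i=1/l$ on its neighbors in $\mathcal A$. Let $d_{ij}$ be a feasible flow between them, put $d_{ji}=d_{ij}/l$, and remove these nodes.

A tight set uses all the offers of its neighbors, so both properties are preserved. Removed nodes satisfy the exchange and supply conditions in (10). A node with $\beta_i=1/l<1$ has only neighbors that receive values $\beta_j\ge l$, so $\beta_i\beta_j\ge1$ on all links.

Each iteration removes a node. Offers and requests are linear in $l$ between $O(n)$ breakpoints, so linear programming and maximum flow implement each step. Each level is a breakpoint, some $1/\theta_i$, or the root of a linear equation whose coefficients are signed sums of input numbers. Its bit length is therefore polynomial. ∎

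## 6. Numerical Examples

Consider two nodes with $w=1$, $D_i=2$, $c_i=1$ and $\theta_i=1/4$. There are three equilibrium allocations:
$$(d_{12},d_{21})=(1,1),\qquad (1/4,1),\qquad (1,1/4).$$
The first is the fair one. For $u=\frac12\log q_{12}\in(0,\log2)$,
$$\frac{d\Phi}{du}=e^{-u}-\min\{2e^{-u},e^u\}<0 .$$
So the fair equilibrium is a strict local maximum of the potential, and the two unequal ones are its minima. A node with slightly better terms supplies less, which improves its terms further.

Next take a star with two leaves, $w\equiv1$, $D_i=2$ and $\theta_i=1/4$. If all demands are large, Algorithm 1 stops at $l=2$, the ratio given by [15]. If the center's demand is capped at $3$, the leaves' offers always exceed its request. The level rises to $4$, and the center obtains $3$ units while supplying $3/4$.

## 7. Related Works

The market and its token dynamics come from [15], where convergence was observed numerically for unlimited demand. The same authors later proved convergence, again with unlimited demand, for a policy in which nodes announce their aggregate ratios [16]. Wu and Zhang [22] analyzed synchronous proportional response with linear utilities. Versions with money converge for linear [6] and gross substitutes [9] preferences. Beyond gross substitutes, potential arguments are known for Fisher markets with goods [8] and with chores [7]. Incomes are fixed in those markets, whereas here they depend on the terms of trade.

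Bilateral equilibrium and its relation to reversibility were studied in [3]. For finite $\eta$, our static model has the form of a gravity model of trade. The simplification of equilibrium under symmetric trade costs is well known there [1, 2]. Theorem 2 adapts these ideas and the usual proof of the first welfare theorem. The passage from a Lyapunov function with few critical values to convergence follows the stochastic approximation literature [5, 10]. To our knowledge, the potential (2), the control of rarely used links in Lemma 4, and Theorem 1 are new.

Satiation in Fisher markets is studied in [14]. Two recent papers [17, 18] prove CLS-completeness for linear Fisher markets with chores, using quadratic programs. The reduction in [17] passes through difference constraints. Theorem 3(ii) is a barter counterpart of these results, and we claim no priority for the method. Our squaring gadget combines the sawtooth approximation of [23] with the recursive networks of [24].

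## 8. Discussion and Conclusions

In symmetric barter networks, bilateral accounting leads to competitive equilibrium without gross substitutability. Coalitional stability survives limited demand, while uniqueness and fairness do not. Theorem 3(iii) indicates that the role of symmetry is real: an efficiently computable smooth potential characterizing equilibria for all link values would imply $\mathrm{PPAD}=\mathrm{CLS}$.

Theorem 1 gives no rate of convergence, and it does not select a point within a continuum of equilibria. It also treats nodes as taking their observed terms as given. Convergence rates, equilibrium selection and strategic manipulation of the counts remain open in this generality.

## Appendix

We use the following standard rounding fact. Consider rational linear inequalities of total bit length $L$, together with pairs of them in which at least one must be tight. There is $\varepsilon_0=2^{-\mathrm{poly}(L)}$ such that a point satisfying these requirements within $\varepsilon_0$ yields an exact solution in polynomial time. Indeed, turn the nearly tight member of each pair into an equation and minimize the largest violation. The optimum of this linear program is either zero or greater than $\varepsilon_0$.

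Put
$$u_i=\tfrac12\log\beta_i,\qquad f_{ij}=\sqrt{\beta_i}\,d_{ij},\qquad h_i(u)=\min\{D_ie^u,c_ie^{-u}\}.$$
For symmetric values, (10) states that $\mathbf u$ is a KKT point of the minimization of $\sum_i\int_0^{u_i}h_i$ over
$$\mathcal U=\{\mathbf u:\ u_i\ge\tfrac12\log\theta_i,\ \ u_i+u_j\ge\log w_{ij}\ \text{ on every link}\}.$$
The link multipliers are $f_{ij}=f_{ji}$, and the multipliers of the lower bounds are $\mu_i=h_i(u_i)-\sum_jf_{ij}$. In particular,
$$\sum_ih_i(u_i)(u_i'-u_i)\ge0\qquad\text{for all }\mathbf u'\in\mathcal U. \tag{11}$$

### Proof of Theorem 3(ii): Membership

Finding an $\varepsilon$-KKT point over a rational polytope is in CLS when the objective and its Lipschitz gradient are given by well-behaved arithmetic circuits and $\varepsilon$ is in binary [12].

Add the bounds $u_i\le R$, where $R$ is polynomially bounded and large enough that $u_i=R$ makes every other constraint on $u_i$ slack. Since $h_i>0$, these bounds are slack at every sufficiently accurate KKT point. Round the logarithms to rationals. Each $h_i$ is a multiple of $e^{-|u-u_i^0|}$, and we replace the exponential by a Taylor polynomial of polynomial degree. Its evaluation has logarithmic multiplicative depth, as [12] requires. All errors can be made $2^{-\mathrm{poly}}$.

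From an approximate KKT point, set $a_i=e^{u_i}$, $b_i=e^{-u_i}$ and $T_i=\mu_i+\sum_jf_{ij}$. These approximately satisfy $f_{ij}=f_{ji}$, a fixed positive rational lower bound on each $b_i$, and
$$\begin{aligned}a_i\ge w_{ij}b_j\ &\perp\ f_{ij}\ge0,\\ a_i\ge\theta_ib_i\ &\perp\ \mu_i\ge0,\\ D_ia_i\ge T_i\ &\perp\ c_ib_i\ge T_i,\end{aligned}$$
where $\perp$ means that one of the two inequalities is tight. Round to an exact solution. Then $\beta_i=a_i/b_i$ and $d_{ij}=f_{ij}/a_i$ satisfy (10). ∎

### Proof of Theorem 3(ii): Hardness

We first approximate a square by piecewise linear terms.

**Lemma 6.** *Let $\xi_0,\zeta_0\in[-1,1]$, $o_k=2^{1-k}$ and $\Delta_k=\xi_k-\zeta_k$. Define $\Gamma=\sum_{k=1}^K(2o_k\Delta_k+o_k^2+4E_k)$, where*
$$E_k=(\xi_{k-1}-o_k-\xi_k)^++(\zeta_{k-1}-o_k-\xi_k)^++(\zeta_k-\xi_{k-1})^++(\zeta_k-\zeta_{k-1})^+ .$$
*The minimum of $\Gamma$ over $(\xi_k,\zeta_k)_{k\ge1}$ lies in $[\Delta_0^2-o_K^2,\ \Delta_0^2]$ and is attained in $[-3,3]^{2K}$.*

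*Proof.* Put $W_K=0$ and
$$W_{k-1}(\Delta)=W_k(|\Delta|-o_k)+2o_k(|\Delta|-o_k)+o_k^2.$$
By induction $W_k$ is $2o_k$-Lipschitz. So $W_k(\Delta)+2o_k\Delta$ is nondecreasing, with slope at most $4$. Since $E_k\ge(|\Delta_{k-1}|-o_k-\Delta_k)^+$, backward induction gives $\Gamma\ge W_0(\Delta_0)$.

Equality holds for $\xi_k=\max\{\xi_{k-1},\zeta_{k-1}\}-o_k$ and $\zeta_k=\min\{\xi_{k-1},\zeta_{k-1}\}$. These values lie in $[-3,1]$ and satisfy $|\Delta_k|\le o_k$ and $\Delta_{k-1}^2=(\Delta_k+o_k)^2$. The sum telescopes to $\Delta_0^2-\Delta_K^2$. ∎

Finding an exact KKT point of $\psi(\mathbf x)=\frac12\mathbf x^TQ\mathbf x+\boldsymbol\omega^T\mathbf x$ on a cube is CLS-complete [13]. Take the cube $[-1,1]^m$, and scale the objective so that the symmetric matrix $Q$ has $\sum_k|Q_{jk}|\le1$. Then $F(\mathbf x)=\psi(\mathbf x)+\frac12\|\mathbf x\|^2$ equals
$$\boldsymbol\omega^T\mathbf x+\sum_{j<k}\frac{|Q_{jk}|}2\big(x_j+\operatorname{sgn}(Q_{jk})x_k\big)^2+\sum_j\frac{1+Q_{jj}-\sum_{k\ne j}|Q_{jk}|}8(2x_j)^2 .$$
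Call a variable or its negative a *literal*. Each square above is the squared difference of two literals and has a nonnegative coefficient.

Fix $\varepsilon=2^{-\mathrm{poly}}$ and replace each square using Lemma 6. Let $\mathbf v$ consist of $\mathbf x$ and the auxiliary variables. It ranges over the box $Z=\prod_a[-R_a,R_a]$, with $R_a=1$ for original variables and $R_a=3$ for auxiliary ones. We obtain a function of polynomial size,
$$H(\mathbf v)=\text{const}+\sum_a\alpha_av_a+\sum_e\kappa_eM_e(\mathbf v),\qquad M_e=\max\{\lambda_e-o_e,\ \lambda'_e\},$$
where $\kappa_e>0$, $o_e\in[0,1]$, and $\lambda_e,\lambda_e'$ are literals of different variables. For each $\mathbf x$, the minimum of $H$ over the auxiliary variables lies in $[F(\mathbf x)-\varepsilon,F(\mathbf x)]$.

<u>The Network.</u> Let $\nu>0$ be a small rational and $\delta=\nu^2$. Constants in $O(\cdot)$ depend only on $H$ and are at most $2^{\mathrm{poly}}$, so a $\nu$ of polynomial bit length will suffice. All capacities equal $2$.

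- Each variable $v_a$ has nodes $[v_a]$ and $[-v_a]$, joined by a link of value $1$. Both have $\theta=(1-\delta R_a)^2$. Their demands are $C_a+\delta\alpha_a$ and $C_a$, respectively. Here $C_a=1/2$ for original variables and $C_a=\nu$ for auxiliary ones.
- Each term $e$ has a node with demand $\delta\kappa_e$ and $\theta=(1-3\delta)^2$. It is linked to $[-\lambda_e]$ with value $1-\delta o_e$, and to $[-\lambda'_e]$ with value $1$.

If necessary, we add links of value $1/2$ to connect the graph. Their constraints are always slack.

<u>Decoding an Equilibrium.</u> All lower bounds on $\mathbf u$ lie in $[-4\delta,0)$. A node above its lower bound uses a link, whose constraint is then tight. Hence $|u_i|\le4\delta$ and $h_i=c_ie^{-u_i}$ for every node.

The link between $[v_a]$ and $[-v_a]$ is tight. Otherwise it is unused and one of its ends is above its lower bound. That end has $\sum_jf_{ij}=h_i\ge\nu/2$, but its links to term nodes carry only $O(\delta)$.

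We may thus define $v_a=u_{[v_a]}/\delta=-u_{[-v_a]}/\delta$. The vector $\mathbf v$ lies within $O(\delta)$ of $Z$, and
$$\frac{h_{[v_a]}-h_{[-v_a]}}\delta=\alpha_a-2C_av_a+O(\delta),\qquad \frac{h_e}\delta=\kappa_e+O(\delta),\qquad \frac{u_e}\delta\ge M_e(\mathbf v)-O(\delta).$$

For any $\mathbf v'\in Z$, the point given by $u'_{[\pm v_a]}=\pm\delta v'_a$ and $u'_e=\delta M_e(\mathbf v')$ belongs to $\mathcal U$. Substituting it in (11) and dividing by $\delta^2$ yields
$$H(\mathbf v')\ge H(\mathbf v)+\mathbf x^T(\mathbf x'-\mathbf x)-O(\nu). \tag{12}$$

Project $\mathbf v$ onto $Z$, which preserves (12). Choose $\nu$ so that the error is at most $\varepsilon$, and minimize over the auxiliary part of $\mathbf v'$. We get $F(\mathbf x')\ge F(\mathbf x)+\mathbf x^T(\mathbf x'-\mathbf x)-2\varepsilon$. Since $\|Q\|\le1$,
$$\nabla\psi(\mathbf x)^T(\mathbf x'-\mathbf x)+\|\mathbf x'-\mathbf x\|^2\ge-2\varepsilon .$$
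For any $\mathbf x''$ in the cube, take $\mathbf x'=\mathbf x+\sqrt\varepsilon(\mathbf x''-\mathbf x)$. Then
$$\nabla\psi(\mathbf x)^T(\mathbf x''-\mathbf x)\ge-(4m+2)\sqrt\varepsilon .$$
So the products $(\partial_j\psi)^+(1+x_j)$ and $(-\partial_j\psi)^+(1-x_j)$ are all at most $(4m+2)\sqrt\varepsilon$. For small enough $\varepsilon$, the rounding fact gives an exact KKT point of $\psi$. ∎

### Proof of Theorem 3(iii)

Finding an approximate Nash equilibrium of a two-action polymatrix game is PPAD-hard, already for a small constant error [19]. After scaling, player $j$ chooses $x_j\in[-1,1]$ to minimize
$$\psi_j(\mathbf x)=x_j\Big(\omega_j+\sum_{k\ne j}Q_{jk}x_k\Big),\qquad \sum_{k\ne j}|Q_{jk}|\le1,$$
where $Q$ need not be symmetric. Up to terms not involving $x_j$, the function $\psi_j+x_j^2/2$ equals
$$\omega_jx_j+\sum_{k\ne j}\frac{|Q_{jk}|}2\big(x_j+\operatorname{sgn}(Q_{jk})x_k\big)^2+\frac{1-\sum_{k\neq j}|Q_{jk}|}8(2x_j)^2 .$$
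Approximate this by a function $H_j$ as above, with its own auxiliary variables. Build the same network, taking the coefficient $\alpha$ of $x_j$ from $H_j$ alone. *Block $j$* consists of the nodes of $x_j$, of the auxiliary variables of $H_j$, and of the terms of $H_j$.

We make one change. Suppose a link of value $w$ joins a term node $e$ of block $j$ to a node $i=[\pm x_k]$ with $k\ne j$. Set $w_{ei}=w/\delta$ and $w_{ie}=w\delta$. The product of the values is unchanged, and so is $\mathcal U$. By (10), however, $f_{ie}=\delta f_{ei}=O(\delta^2)$.

The bounds on $\mathbf u$ and the tightness of the variable links follow as before. Now vary only the coordinates of block $j$, by $O(\delta)$. Respect its lower bounds, its internal links, and the links leaving its term nodes. Each of these constraints has a nonnegative multiplier that vanishes unless the constraint is tight. All other links contribute only $O(\delta^2)$ to the quantities $h_i$ in the block. So (11) holds for such variations with error $O(\delta^3)$.

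Consequently (12) holds for $H_j$, with the other players' variables fixed. The same calculation shows that $x_j$ is within $O(\sqrt\varepsilon)$ of optimal in cost for player $j$. This holds for all players, so $\mathbf x$ is an approximate Nash equilibrium. ∎

## References

[1] T. Allen, C. Arkolakis, and Y. Takahashi, "Universal Gravity", *J. Political Economy*, 128(2), 2020.

[2] J. Anderson and E. van Wincoop, "Gravity with Gravitas: A Solution to the Border Puzzle", *American Economic Review*, 93(1), 2003.

[3] C. Aperjis, R. Johari, and M. Freedman, "Bilateral and Multilateral Exchanges for Peer-Assisted Content Distribution", *IEEE/ACM Trans. on Networking*, 19(5), 2011.

[4] K. Arrow, H. Block, and L. Hurwicz, "On the Stability of the Competitive Equilibrium, II", *Econometrica*, 27(1), 1959.

[5] M. Benaïm, J. Hofbauer, and S. Sorin, "Stochastic Approximations and Differential Inclusions", *SIAM J. Control Optim.*, 44(1), 2005.

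[6] S. Brânzei, N. Devanur, and Y. Rabani, "Proportional Dynamics in Exchange Economies", *Proc. ACM EC*, 2021.

[7] B. R. Chaudhury, C. Kroer, R. Mehta, and T. Nan, "Fully Distributed Tâtonnement for Chores Markets", arXiv:2607.00300, 2026.

[8] Y. K. Cheung, R. Cole, and N. Devanur, "Tatonnement Beyond Gross Substitutes? Gradient Descent to the Rescue", *Proc. ACM STOC*, 2013.

[9] Y. K. Cheung, R. Cole, and Y. Tao, "Proportional Response Dynamics in Gross Substitutes Markets", *Proc. ACM EC*, 2025.

[10] D. Davis, D. Drusvyatskiy, S. Kakade, and J. Lee, "Stochastic Subgradient Method Converges on Tame Functions", *Found. Comput. Math.*, 20, 2020.

[11] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[12] J. Fearnley, P. Goldberg, A. Hollender, and R. Savani, "The Complexity of Gradient Descent: CLS = PPAD ∩ PLS", *J. ACM*, 70(1), 2022.

[13] J. Fearnley, P. Goldberg, A. Hollender, and R. Savani, "The Complexity of Computing KKT Solutions of Quadratic Programs", *Proc. ACM STOC*, 2024.

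[14] J. Garg, M. Hoefer, and K. Mehlhorn, "Satiation in Fisher Markets and Approximation of Nash Social Welfare", arXiv:1707.04428.

[15] L. Georgiadis, G. Iosifidis, and L. Tassiulas, "Exchange of Services in Networks: Competition, Cooperation, and Fairness", *Proc. ACM SIGMETRICS*, 2015.

[16] L. Georgiadis, G. Iosifidis, and L. Tassiulas, "On the Efficiency of Sharing Economy Networks", arXiv:1703.09669, 2017.

[17] C. Kroer, R. Mehta, and T. Nan, "The Complexity of Computing a Competitive Equilibrium in Fisher Markets with Chores", arXiv:2611.11556, 2026.

[18] Q. Liu, S. Ma, Y. Tao, M. Yang, and W. Zheng, "Competitive Equilibrium for Linear Chores is CLS-complete", arXiv:2611.06589, 2026.

[19] A. Rubinstein, "Inapproximability of Nash Equilibrium", *SIAM J. Computing*, 47(3), 2018.

[20] H. Scarf, "Some Examples of Global Instability of the Competitive Equilibrium", *International Economic Review*, 1(3), 1960.

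[21] A. Wilkie, "Model Completeness Results for Expansions of the Ordered Field of Real Numbers by Restricted Pfaffian Functions and the Exponential Function", *J. Amer. Math. Soc.*, 9(4), 1996.

[22] F. Wu and L. Zhang, "Proportional Response Dynamics Leads to Market Equilibrium", *Proc. ACM STOC*, 2007.

[23] D. Yarotsky, "Error Bounds for Approximations with Deep ReLU Networks", *Neural Networks*, 94, 2017.

[24] N. Zadeh, "A Bad Network Problem for the Simplex Method and Other Minimum Cost Flow Algorithms", *Mathematical Programming*, 5, 1973.
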